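# The exact range of the Bernstein-von Mises theorem for discrete probability distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\theta_0$ be a probability mass function truncated at level $k_n\ge2$, and let $S_n=\sum_{i=0}^{k_n}1/(n\theta_0(i))$. We prove that the Bernstein-von Mises theorem holds in total variation if and only if $S_n\to0$ and the prior is asymptotically flat. The best condition previously available was the sufficient condition $k_n^2=o(n\min_i\theta_0(i))$. For every sample size, the expected distance between the posterior and its Gaussian approximation is of order $1\wedge\sqrt{S_n}$ under Dirichlet priors with bounded parameters. No prior achieves a smaller order, even if it depends on $\theta_0$. When all expected counts diverge and $S_n\to s$, the smallest expected distance over all priors converges to $2\Phi(\sqrt{s/7})-1$, where $\Phi$ is the standard normal distribution function. The asymptotic normality of posterior Shannon and Rényi entropies extends to the whole range $S_n\to0$.

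## 1. Introduction

In a regular parametric model, the posterior distribution is close in total variation to a Gaussian distribution centered at the maximum likelihood estimate, with covariance given by the inverse Fisher information. This is the Bernstein-von Mises theorem (van der Vaart, 1998, Chapter 10). When the dimension grows with the sample size, the question is how much growth the theorem tolerates. The conditions of Ghosal (2000), Spokoiny (2013) and Belloni and Chernozhukov (2014) require at least that the cube of the dimension be small compared with the sample size.

Boucheron and Gassiat (2009) considered a distribution $\theta_0$ on a countable alphabet, truncated at level $k_n$. Their motivation, universal coding, calls for distributions that are far from uniform. They proved the theorem when $k_n^3$ is small compared with $n\min_{i\le k_n}\theta_0(i)$, up to logarithmic factors. Katsevich (2023a) lowered the exponent from 3 to 2. In both results every symbol is treated as if it were the rarest one, and neither condition is necessary.

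This paper determines the range of the theorem. It is governed by the sum $S_n$ of the reciprocals of the expected counts. Most of the work goes into lower bounds, because a well-chosen prior can cancel the skewness of the likelihood. What a prior cannot cancel is the part of the log-likelihood that couples the sample with the parameter. We show that this part has size $\sqrt{S_n}$, and we compute exactly how much of it survives the best choice of prior.

Section 2 sets up the notation. Section 3 states the results, illustrates them and compares them with earlier work. The Bernstein-von Mises theorem is proved in Section 4, the critical window is treated in Section 5, and entropies in Section 6. Two lemmas are proved in the appendices.

## 2. Notation and background

We observe $n$ independent draws from a probability mass function $\theta_0$ on $\{1,2,\dots\}$. Symbols larger than $k_n$ are merged into a symbol $0$, and the resulting p.m.f. on $\{0,\dots,k_n\}$ is still called $\theta_0$. Throughout, $k_n\ge2$ and all its entries are positive. Unless stated otherwise, $\theta_0$ may depend on $n$. The vector of counts is $N$, the maximum likelihood estimate is $\hat\theta=N/n$, and $\mathbb E_0$ is expectation over the sample. Put

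$$d=k_n+1,\quad p_i=\theta_0(i),\quad \lambda_i=np_i,\quad \varepsilon_i=\lambda_i^{-1/2},\quad \varepsilon_*=\max_i\varepsilon_i,\quad S_n=\sum_{i=0}^{k_n}\varepsilon_i^2 .$$

Then

$$d^2/n\le S_n,\qquad d/n\le\varepsilon_*^2\le S_n\le d\varepsilon_*^2. \tag{2.1}$$

A *prior* $W$ is a probability distribution on the simplex with a Lebesgue density $w$ in the coordinates $\theta(1),\dots,\theta(k_n)$. It may depend on $n$ and $\theta_0$. Its posterior is $\Pi_W$. The posterior of the uniform prior is $\Pi_{\rm u}$, the Dirichlet distribution with parameters $N_i+1$. Let $\mathcal N_n$ be the Gaussian distribution with mean $\hat\theta$ and covariance $(\operatorname{diag}p-pp^T)/n$, and set

$$\mathrm{TV}_n(W)=\|\Pi_W-\mathcal N_n\|,\qquad \|P-Q\|=\sup_A|P(A)-Q(A)|.$$

By affine invariance, $\mathrm{TV}_n(W)$ is the distance between the posterior law of $\sqrt n(\theta-\theta_0)$ and $\mathcal N(\sqrt n(\hat\theta-\theta_0),I^{-1}(\theta_0))$, where $I$ is the Fisher information. This is the quantity studied by Boucheron and Gassiat.

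We work in the coordinates

$$z_i=\varepsilon_i(N_i-\lambda_i),\qquad v_i=\varepsilon_i(n\theta(i)-\lambda_i),\qquad u=v-z .$$

These vectors lie in $\mathcal H=\{x\in\mathbb R^d:\sum_i\sqrt{p_i}\,x_i=0\}$. Let $J$ be the orthogonal projection onto $\mathcal H$. Under $\mathcal N_n$, $u$ is a standard Gaussian vector of $\mathcal H$.

We write $\mathbf P$ and $\mathbf E$ for the joint law in which $N$ is multinomial and $\theta\sim\mathcal N_n$. Under $\mathbf P$, the vectors $z$ and $u$ are independent and both have covariance $J$. If $\varepsilon_*\le1$, each moment of $z_i,u_i,v_i$ is bounded by a constant, so that

$$\mathbf P\Big\{\max_i\ \varepsilon_i(|z_i|\vee|v_i|)>\tfrac12\Big\}\le C\varepsilon_*^2S_n. \tag{2.2}$$

Let $\psi(t)=\log(1+t)-t$. Since $\theta(i)=p_i(1+\varepsilon_iv_i)$ and $\langle z,v\rangle=\sum_i N_i\varepsilon_iv_i$, the function $L=\log(d\Pi_W/d\mathcal N_n)$ satisfies

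$$L(N,v)=\log w(\theta)+\tfrac12|v|^2+\sum_iN_i\psi(\varepsilon_iv_i)+h(N) \tag{2.3}$$

on the open simplex, and $L=-\infty$ outside it. Here and below, $h$ denotes a finite function of the sample, which may change from line to line. We have $\mathbf E[e^L\mid N]=1$ and

$$\mathbb E_0\mathrm{TV}_n(W)=\tfrac12\mathbf E|1-e^L|=1-\mathbf E(1\wedge e^L). \tag{2.4}$$

When $w$ is smooth, the gradient of $L$ in $v$ is the projection onto $\mathcal H$ of the vector with entries

$$\partial_{v_i}\log w+\frac{\varepsilon_iu_iv_i}{1+\varepsilon_iv_i}. \tag{2.5}$$

We use the following classical facts. For the first two, see Bakry et al. (2014). For the third, see Petrov (1995, Chapter 2), and for the last, Klaassen (1985).

* **Logarithmic Sobolev inequality.** If $\mu$ has density $\varphi$ with respect to a standard Gaussian measure $\gamma$, and $\sqrt\varphi$ is Lipschitz, then $\mathrm{KL}(\mu\mid\gamma)\le\frac12\int|\nabla\log\varphi|^2d\mu$.
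* **Concentration.** If $Y$ has density $e^{-V}$ on an open convex set with $\nabla^2V\ge r\,\mathrm{Id}$, and $f$ is 1-Lipschitz, then $P\{|f(Y)-Ef(Y)|>t\}\le2e^{-rt^2/2}$.
* **Random signs.** If $X=\sum_j\pm a_j$ with independent fair signs, the Paley-Zygmund and Kolmogorov-Rogozin inequalities give, for $t\ge1$,
$$P\{|X|\ge|a|/2\}\ge\tfrac3{16},\qquad P\{|X|\le t\}\le Ct\Big(\sum_ja_j^2\wedge1\Big)^{-1/2}. \tag{2.6}$$
* **Poincaré inequality.** If $X$ is Poisson with mean $\mu$, then $\operatorname{Var}g(X)\le\mu E(g(X+1)-g(X))^2$.

Finally, $Z$ and $Z'$ are independent standard normal variables, and $\mathrm{He}_a$ is the monic Hermite polynomial of degree $a$.

## 3. Main results

### 3.1. Non-parametric Bernstein-von Mises theorem

**Condition 3.1** (Flatness). *There are non-random constants $c_n>0$ such that $\int|w_n/c_n-1|\,d\Pi_{\rm u}\to0$ in probability.*

**Theorem 3.2** (Bernstein-von Mises theorem). *For any sequence of priors $(W_n)$, the convergence $\mathbb E_0\mathrm{TV}_n(W_n)\to0$ holds if and only if Condition 3.1 holds and*

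$$S_n=\sum_{i=0}^{k_n}\frac1{n\theta_0(i)}\longrightarrow0 .$$

The role of $S_n$ comes from a non-asymptotic statement.

**Theorem 3.3** (Optimal rate). *There are a universal constant $c>0$ and constants $C_{\bar\beta}$ such that, for all $n$, all $k_n\ge2$ and all $\theta_0$:*

1. *every Dirichlet prior $W$ with parameters in $(0,\bar\beta]$ satisfies $\mathbb E_0\mathrm{TV}_n(W)\le C_{\bar\beta}\,(1\wedge\sqrt{S_n})$;*
2. *every prior $W$ satisfies $\mathbb E_0\mathrm{TV}_n(W)\ge c\,(1\wedge\sqrt{S_n})$.*

For other priors, flatness follows from conditions of a familiar kind. Let $\varrho(\theta,\theta')=\sqrt n\,|\sqrt\theta-\sqrt{\theta'}|$ be the rescaled Hellinger distance. For a sequence $(M_n)$, let $\mathcal B_n=\{\theta:\varrho^2(\theta,\theta_0)\le M_n\}$.

**Condition 3.4** (Prior smoothness). *The density $w_n$ is positive and finite on $\mathcal B_n$, and for some $\eta_n\to0$,*

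$$|\log w_n(\theta)-\log w_n(\theta')|\le\eta_n\big(1+\varrho(\theta,\theta')\big)\qquad\text{for all }\theta,\theta'\in\mathcal B_n.$$

**Condition 3.5** (Prior concentration).

$$k_n+\log_+\frac{(n+k_n)^{k_n}\wedge\sup w_n}{w_n(\theta_0)}=o(M_n).$$

**Proposition 3.6.** *Under Conditions 3.4 and 3.5, $\mathbb E_0\|\Pi_{W_n}-\Pi_{\rm u}\|\to0$. For such priors, the Bernstein-von Mises theorem therefore holds if and only if $S_n\to0$.*

*Roadmap of the proof of Theorem 3.2.* The upper bound of Theorem 3.3 comes from the logarithmic Sobolev inequality. For the lower bound, we evaluate $L$ at two coupled samples and two coupled parameter values. The alternating sum of the four values does not involve the prior, and it is a sum of random signs with size $\sqrt{S_n}$. The necessity of flatness follows from a dimension-free bound on the correlation between functions of $z$ and functions of $v$.

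### 3.2. The critical window

When $S_n$ does not vanish, the distance can still be computed.

**Theorem 3.7** (Critical window). *Assume that $n\min_i\theta_0(i)\to\infty$ and $S_n\to s\in(0,\infty]$.*

1. *With the infimum taken over all priors,*
$$\inf_W\mathbb E_0\mathrm{TV}_n(W)\longrightarrow2\Phi\big(\sqrt{s/7}\big)-1 .$$
*In particular, the limit is $1$ when $s=\infty$.*
2. *Suppose that $s<\infty$ and $k_n^2/n\to\kappa$. If $W_n$ is the Dirichlet prior with all parameters equal to a fixed $\beta>0$, then in probability*
$$\mathrm{TV}_n(W_n)\longrightarrow2\Phi\Big(\tfrac12\sqrt{\tfrac76s+\beta^2(s-\kappa)}\Big)-1 .$$

By Proposition 3.6, the limit for $\beta=1$ also applies to all priors satisfying Conditions 3.4 and 3.5. For $s<\infty$, the limit in the first statement is attained by the prior with density

$$w_n^*\propto\mathbf 1_{\mathcal C_n}(v)\exp\Big(-\sum_i\varepsilon_i\big(\tfrac5{42}v_i^3+\tfrac27v_i\big)\Big),\qquad \mathcal C_n=\Big\{v\in\mathcal H:\sum_i\varepsilon_i^2v_i^4\le13s\Big\}. \tag{3.1}$$

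This prior depends on $\theta_0$ and serves only as a benchmark.

### 3.3. Estimating functionals

Let $g_\alpha(x)=x^\alpha$ for $\alpha>0$, $\alpha\ne1$, and let $g_1(x)=x\log x$. The truncated Rényi and Shannon entropies are functions of $G_{n,\alpha}(\theta)=\sum_{i=1}^{k_n}g_\alpha(\theta(i))$.

**Corollary 3.8.** *Let $\theta_0$ be fixed and $k_n\to\infty$. Assume that $g_\alpha'(\theta_0(X))$ has variance $\varsigma^2\in(0,\infty)$ when $X$ is drawn from the untruncated $\theta_0$. If $S_n\to0$ and Condition 3.1 holds, then in probability*

$$\sup_x\Big|\Pi_{W_n}\big\{\sqrt n\,(G_{n,\alpha}(\theta)-G_{n,\alpha}(\hat\theta))\le\varsigma x\big\}-\Phi(x)\Big|\longrightarrow0 .$$

### 3.4. Examples

For a Dirichlet prior with a fixed parameter, the table compares the growth conditions on $k=k_n$. Each entry is required to be $o(n)$. The last column is the order of $nS_n$, so the condition it gives is necessary and sufficient.

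| $\theta_0(i)$ | Boucheron and Gassiat (2009) | $k^2/\min_i\theta_0(i)$, Katsevich (2023a) | Theorem 3.3 |
|---|---|---|---|
| $\asymp1/k$ | $k^4\log^3n$ | $k^3$ | $k^2$ |
| $\asymp i^{-a}$, $a>1$ | $k^{a+3}\log^3n$ | $k^{a+2}$ | $k^{a+1}$ |
| $\asymp e^{-ai}$, $a>0$ | $k^3e^{ak}\log^3n$ | $k^2e^{ak}$ | $e^{ak}$ |

Under exponential decay, the theorem thus holds exactly when the smallest expected count tends to infinity.

### 3.5. Comparison with earlier conditions

Theorem 3.7 of Boucheron and Gassiat (2009) assumes that $k_n=o(M_n)$ and $M_n^3=o(\min_i\lambda_i)$. It also assumes that the oscillation of $\log w_n$ on $\{|v|^2\le M_n\}$ tends to $0$, and that $k_n\log n\vee(-\log w_n(\theta_0))=o(M_n)$. The first two assumptions give $S_n\to0$. For large $n$, the bound $\varrho^2(\theta,\theta_0)\le M_n/9$ implies $\theta(i)\le4p_i$ for all $i$, and hence $|v|^2\le9\varrho^2(\theta,\theta_0)\le M_n$. Conditions 3.4 and 3.5 therefore hold with $M_n/9$, and their theorem is a special case of Proposition 3.6.

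The bound of Katsevich (2023a) is of order $k_n\varepsilon_*$, which exceeds $\sqrt{S_n}$ by a factor of order at least $\sqrt{k_n}$. Our use of the logarithmic Sobolev inequality follows that paper and Kasprzak et al. (2022). Katsevich and Spokoiny (2025) refine such upper bounds by means of an effective dimension.

The order $\sqrt{S_n}$ has precedents in expansions of the Dirichlet density. A sum of reciprocal proportions appears in the proof of the total variation bound of Ouimet (2022), where dimension and proportions are fixed. Katsevich (2023b) isolates the leading term of the Laplace approximation error for a Dirichlet posterior, and derives a lower bound when the observed frequencies are not too close to uniform. The remainder in that expansion is controlled by operator norms, which are governed by the smallest frequency. We know of no earlier necessary and sufficient condition, lower bound valid for all priors, or limit in the critical window.

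Our lower bounds concern the Gaussian distribution $\mathcal N_n$ of the Bernstein-von Mises theorem. We make no claim about other parametrizations or about data-dependent covariance matrices.

## 4. Proof of the Bernstein-von Mises theorem

### 4.1. Dirichlet posteriors

Let $\Omega_n=\{\max_i\varepsilon_i|z_i|\le1/2\}$. In this subsection, constants depend only on $\bar\beta$.

**Lemma 4.1.** *Let $W$ be Dirichlet with parameters $\beta_i\in(0,\bar\beta]$, and let $\min_i\lambda_i\ge16$. On $\Omega_n$,*

$$\mathrm{KL}(\Pi_W\mid\mathcal N_n)\le C(1+S_n)^2\sum_i\varepsilon_i^2(1+z_i^2).$$

*Proof.* The posterior is Dirichlet with parameters $A_i=N_i+\beta_i\ge8$. Its density vanishes fast enough at the boundary for the logarithmic Sobolev inequality to apply. Let $\|\cdot\|_r$ denote the $L^r(\Pi_W)$ norm. By (2.5) and Hölder's inequality,

$$\mathrm{KL}(\Pi_W\mid\mathcal N_n)\le\frac12\sum_i\varepsilon_i^2\,\|u_iv_i+\beta_i-1\|_4^2\ \|p_i/\theta(i)\|_4^2 .$$

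Put $A=\sum_iA_i$. We have $n\le A\le Cn$, $A_i\le C\lambda_i$ and $A_i-4\ge\lambda_i/4$. Hence

$$\|p_i/\theta(i)\|_4^4=p_i^4\prod_{l=1}^4\frac{A-l}{A_i-l}\le C.$$

Write $\theta(i)=\Gamma_i/\Gamma$, where the $\Gamma_i$ are independent Gamma variables with shapes $A_i$ and $\Gamma$ is their sum. Since $\Gamma$ is independent of $\theta$, Jensen's inequality gives

$$A\,\Big\|\theta(i)-\frac{A_i}A\Big\|_8\le\Big\|(\Gamma_i-A_i)-\frac{A_i}A(\Gamma-A)\Big\|_8\le C\sqrt{A_i}.$$

Also, by (2.1), $\varepsilon_i|nA_i/A-N_i|\le C\varepsilon_i(1+\lambda_id/n)\le C(1+\sqrt{S_n})$. Thus $\|u_i\|_8\le C(1+\sqrt{S_n})$. The lemma follows from $v_i=u_i+z_i$. □

*Proof of Theorem 3.3(1).* We may assume $S_n\le1/16$. Lemma 4.1, Pinsker's inequality and Jensen's inequality bound the contribution of $\Omega_n$ by $C\sqrt{S_n}$. The complement is handled by (2.2). □

### 4.2. A lower bound for all priors

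Sort the symbols by increasing probability, set the last one aside, and group the others into consecutive pairs $(i,j)$ with $p_i\le p_j$. There is at least one pair, and at most two symbols are unpaired. Consequently

$$\sum_{(i,j)}\varepsilon_i^2\ge S_n/4. \tag{4.1}$$

Draw $N$, and put $v=z+u$ and $v'=z+u'$, where $u,u'$ are independent standard Gaussian vectors of $\mathcal H$, independent of $N$. Let $\mathcal F$ be generated by $v$, $v'$, the pair sums $N_i+N_j$ and the unpaired counts. Given $\mathcal F$, draw an independent copy $N'$ of $N$. Each of $(N,v)$, $(N,v')$, $(N',v)$ and $(N',v')$ has law $\mathbf P$.

Extend $\psi$ by $0$ on $(-\infty,-1]$ and define

$$\Psi_{ij}=\psi(\varepsilon_iv_i)-\psi(\varepsilon_iv_i')-\psi(\varepsilon_jv_j)+\psi(\varepsilon_jv_j'),\qquad D_{ij}=(N_i-N_i')\Psi_{ij},\qquad D=\sum_{(i,j)}D_{ij}.$$

By (2.3), for any prior,

$$D=L(N,v)-L(N,v')-L(N',v)+L(N',v') \tag{4.2}$$

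whenever the four terms are finite.

The joint density of $(N,v,v')$ is proportional to

$$\prod_i\frac{p_i^{N_i}}{N_i!}\exp\Big(-\tfrac12(v_i-z_i)^2-\tfrac12(v'_i-z_i)^2\Big). \tag{4.3}$$

So, given $\mathcal F$, the variables $D_{ij}$ are independent and symmetric. It follows that (2.6) applies to $D$ conditionally on the moduli $|D_{ij}|$.

**Lemma 4.2.** *For every $\delta>0$, there are $\eta\in(0,1]$ and $\Lambda\ge1$ such that, if $\min_i\lambda_i\ge\Lambda$,*

$$P\Big\{\sum_{(i,j)}D_{ij}^2\wedge1\ge\eta^4S_n/8\Big\}\ge1-2\delta .$$

*Proof.* Fix a pair. We bound the two factors of $D_{ij}$ from below.

Let $e$ be the unit vector of $\mathcal H$ with entries $e_i=\sqrt{p_j/(p_i+p_j)}$ and $e_j=-\sqrt{p_i/(p_i+p_j)}$. Put $M=N_i+N_j$ and $Y=\langle e,v+v'\rangle/2$. Then $Y$ is the sum of $\langle e,z\rangle$ and an independent $\mathcal N(0,1/2)$ variable, so $EY^2=3/2$. By (4.3), the law of $N_i$ given $\mathcal F$ is its law given $(M,Y)$.

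Given $M$, let $b_l$ be the binomial weights of $N_i$, and let $\phi_l\le1$ be the density of $Y$ when $N_i=l$. For $r>0$,

$$\begin{aligned}P\big\{|N_i-N_i'|<\eta\sqrt{\lambda_i},\ |Y|\le r\ \big|\ M\big\}&=\int_{-r}^r\frac{\sum_{|l-l'|<\eta\sqrt{\lambda_i}}b_l\phi_l(y)\,b_{l'}\phi_{l'}(y)}{\sum_lb_l\phi_l(y)}\,dy\\&\le2r\big(2\eta\sqrt{\lambda_i}+1\big)\max_lb_l .\end{aligned}$$

With probability at least $1-2\varepsilon_i^2$, we have $M\ge(\lambda_i+\lambda_j)/2$. The binomial variance is then at least $\lambda_i/4$, and $\max_lb_l\le C\varepsilon_i$. Therefore

$$P\{|N_i-N_i'|<\eta\sqrt{\lambda_i}\}\le\frac3{2r^2}+2\varepsilon_i^2+Cr(\eta+\varepsilon_i).$$

Next, condition on $(z,u_j,u')$. Then $v_i$ is Gaussian with variance $1-p_i/(1-p_j)$. This variance is at least $1/2$, because the most likely symbol is unpaired, so the density of $v_i$ is at most $1$.

On $\{|x|<1/\varepsilon_i\}$, the function $x\mapsto\lambda_i\psi(\varepsilon_ix)$ has second derivative at most $-1/4$. On each of its two intervals of monotonicity, it varies by at least $\ell^2/8$ over any subinterval of length $\ell$. The set where it lies within $\eta$ of a given value thus has measure at most $8\sqrt\eta$. Since $P\{\varepsilon_i|v_i|\ge1\}\le2\varepsilon_i^2$, we get

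$$P\{|\Psi_{ij}|<\eta/\lambda_i\}\le2\varepsilon_i^2+8\sqrt\eta .$$

Choose $r$ large, then $\eta$ small and $\Lambda$ large. This gives $P\{|D_{ij}|<\eta^2\varepsilon_i\}\le\delta$ for every pair. By Markov's inequality, with probability at least $1-2\delta$, the pairs satisfying $|D_{ij}|\ge\eta^2\varepsilon_i$ carry at least half of the sum in (4.1). □

*Proof of Theorem 3.3(2).* Take $\delta=1/4$ in Lemma 4.2. If $\min_i\lambda_i\ge\Lambda$, then (2.6) gives $|D|\ge\eta^2\sqrt{S_n/32}$ with probability at least $3/32$. By (4.2) and a union bound,

$$\mathbf P\{|L|\ge c'\sqrt{S_n}\}\ge3/128$$

for a universal $c'>0$. The claim follows from (2.4) and $|1-e^L|\ge1-e^{-|L|}$.

Suppose instead that the least likely symbol $i$ has $\lambda_i<\Lambda$. Note that $p_i\le1/3$. With probability at least $1/2$, we have $N_i\le2\lambda_i$, and then $\mathcal N_n\{\theta(i)<0\}\ge\Phi(-3\sqrt\Lambda)$. The posterior gives this set no mass. □

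### 4.3. Poissonization

In this subsection we assume that $\varepsilon_*\to0$ and that $S_n$ is bounded. A *pure cubic* is a linear combination $Q(x,y)$ of the polynomials $\mathrm{He}_a(x)\mathrm{He}_b(y)$ with $a+b=3$. We write $R_Q(z,u)=\sum_i\varepsilon_iQ(z_i,u_i)$. The next lemma, proved in Appendix A, removes the dependence between symbols.

**Lemma 4.3.** *For some $\tau_n\to0$, one can construct on the same space as $N$ independent Poisson variables $\tilde N_i$ with means $(1+\tau_n)\lambda_i$, and a standard Gaussian vector $\tilde u$ of $\mathbb R^d$ independent of $(N,\tilde N)$, with the following properties. Put*

$$\tilde z_i=\varepsilon_i(\tilde N_i-E\tilde N_i),\qquad\tilde v=\tilde z+\tilde u,\qquad u=J\tilde u,\qquad u^*=J\tilde v-z .$$

1. *The total variation distance between the laws of $(N,u^*)$ and $(N,u)$ tends to $0$.*
2. *For every pure cubic $Q$, both $R_Q(z,u)$ and $R_Q(z,u^*)$ equal $R_Q(\tilde z,\tilde u)+o_P(1)$.*
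3. *For every polynomial $F$, $\sum_i\varepsilon_i^2F(z_i,u_i)=S_n\,EF(Z,Z')+o_P(1)$.*

Here $(N,u)$ has exactly the law $\mathbf P$. For functions $F,G$ bounded by $1$, set $\tilde F(\tilde v)=F(J\tilde v)$ and $\tilde G(\tilde z)=E[G(z)\mid\tilde z]$. The first two statements imply, for fixed $t$ and uniformly in $F$ and $G$,

$$\mathbf E\big[e^{\mathrm itR_Q(z,u)}F(v)G(z)\big]=E\big[e^{\mathrm itR_Q(\tilde z,\tilde u)}\tilde F(\tilde v)\tilde G(\tilde z)\big]+o(1). \tag{4.4}$$

Let $T_i$ be the operator $f\mapsto E[f(\tilde v_i)\mid\tilde z_i]$ from $L^2(\tilde v_i)$ to $L^2(\tilde z_i)$.

**Lemma 4.4.** *For large $n$, each $T_i$ has norm at most $3/4$ on centered functions, and so does $\bigotimes_iT_i$.*

*Proof.* Let $g(\tilde N_i)=T_if$. Increasing $\tilde N_i$ by one shifts $\tilde v_i$ by $\varepsilon_i$, so

$$g(\tilde N_i+1)-g(\tilde N_i)=\operatorname{Cov}\big(f(\tilde v_i),\,e^{\varepsilon_i\tilde u_i-\varepsilon_i^2/2}\ \big|\ \tilde z_i\big).$$

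The Poincaré and Cauchy-Schwarz inequalities give

$$\operatorname{Var}g\le r_i\,E\operatorname{Var}(f\mid\tilde z_i)=r_i(\operatorname{Var}f-\operatorname{Var}g),\qquad r_i=(1+\tau_n)\lambda_i(e^{1/\lambda_i}-1).$$

Since $r_i\to1$ uniformly in $i$, the first claim follows. The second is the tensorization of maximal correlation (Witsenhausen, 1975), which is immediate from the Hoeffding decomposition. □

### 4.4. Proof of Theorem 3.2

For any constant $c>0$,

$$\|\Pi_W-\Pi_{\rm u}\|\le\int|w/c-1|\,d\Pi_{\rm u}. \tag{4.5}$$

Together with Theorem 3.3(1), this proves sufficiency.

Conversely, suppose that $\mathbb E_0\mathrm{TV}_n(W_n)\to0$. Theorem 3.3(2) gives $S_n\to0$, and Theorem 3.3(1) then gives $\mathbb E_0\|\Pi_{\rm u}-\mathcal N_n\|\to0$. Put $m_n=\int w_n\,d\Pi_{\rm u}$, a function of the sample. By the triangle inequality,

$$\int|w_n/m_n-1|\,d\Pi_{\rm u}=2\|\Pi_{W_n}-\Pi_{\rm u}\|\to0\quad\text{in probability}. \tag{4.6}$$

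Hence $w_n/m_n\to1$ in $\mathbf P$-probability, where $w_n$ is extended by $0$ outside the simplex.

Let $c_n$ be a median of $m_n$. Let $F(v)$ and $G(z)$ be $\log(w_n/c_n)$ and $\log(m_n/c_n)$, both clipped to $[-1,1]$. Then $\mathbf E(F-G)^2\to0$. By (4.4) with $t=0$ and Lemma 4.4,

$$\operatorname{Cov}(F,G)\le\tfrac34\sqrt{\operatorname{Var}F\,\operatorname{Var}G}+o(1).$$

Thus $\operatorname{Var}(F-G)\ge\frac14\operatorname{Var}G-o(1)$, and $\operatorname{Var}G\to0$. Since $0$ is a median of $G$, it follows that $m_n/c_n\to1$ in probability. With (4.6), this is Condition 3.1. □

### 4.5. Proof of Proposition 3.6

We use the following lemma, proved in Appendix B.

**Lemma 4.5.** *For every sample and every function $f$ that is 1-Lipschitz for $\varrho$, there is a number $m$ such that $\Pi_{\rm u}\{|f-m|>t\}\le4e^{-t^2}$ for all $t>0$. For $f=\varrho(\cdot,\hat\theta)$, one can take $m\le\sqrt d$.*

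We have $\mathbb E_0\varrho^2(\hat\theta,\theta_0)\le\mathbb E_0|z|^2=k_n=o(M_n)$. We may therefore assume that $\varrho(\hat\theta,\theta_0)$ and $\sqrt d$ are both at most $\sqrt{M_n}/4$. Lemma 4.5 then gives $\Pi_{\rm u}(\mathcal B_n^c)\le4e^{-M_n/4}$.

On $\mathcal B_n^c$, the density of $\Pi_{\rm u}$ is at most

$$(n+k_n)^{k_n}e^{-n\mathrm{KL}(\hat\theta\mid\theta)}\le(n+k_n)^{k_n}e^{-\varrho^2(\hat\theta,\theta)}\le(n+k_n)^{k_n}e^{-M_n/4}.$$

These two bounds and Condition 3.5 yield

$$\int_{\mathcal B_n^c}w_n\,d\Pi_{\rm u}\le w_n(\theta_0)\,e^{-M_n/4+o(M_n)}. \tag{4.7}$$

Let $f(\theta)=\inf_{\theta'\in\mathcal B_n}\{\log w_n(\theta')+\eta_n\varrho(\theta,\theta')\}$. This function is $\eta_n$-Lipschitz, and $|f-\log w_n|\le\eta_n$ on $\mathcal B_n$. By Lemma 4.5, there is $m$ with $\Pi_{\rm u}\{|f-m|>\eta_nt\}\le4e^{-t^2}$. Taking $t=2$ shows that $|f-m|\le2\eta_n$ somewhere in $\mathcal B_n$. Consequently $|m-\log w_n(\theta_0)|\le\eta_n(3+\sqrt{M_n})=o(M_n)$.

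Apply (4.5) with $c=e^m$. The integral over $\mathcal B_n$ is at most $\int(e^{\eta_n+|f-m|}-1)\,d\Pi_{\rm u}=O(\eta_n)$. The integral over $\mathcal B_n^c$ tends to $0$ by (4.7) and the bound on $\Pi_{\rm u}(\mathcal B_n^c)$. The last assertion of the proposition follows from Theorem 3.3. □

## 5. Proof of Theorem 3.7

### 5.1. The case $s=\infty$

We return to the construction of Section 4.2 and use the four-cycle inequality of extremal graph theory (see Sidorenko, 1993). Fix $t\ge1$, and let $\mathcal A$ be the event that $|L(N,v)|\le t$ and $|L(N,v')|\le t$.

Conditioning on $N$ and using Cauchy-Schwarz gives $P(\mathcal A)\ge\mathbf P\{|L|\le t\}^2$. The probability that all four terms in (4.2) are bounded by $t$ equals $E[P(\mathcal A\mid\mathcal F)^2]\ge P(\mathcal A)^2$. Therefore

$$\mathbf P\{|L|\le t\}^4\le P\{|D|\le4t\}.$$

The right side does not depend on the prior. It tends to $0$ by Lemma 4.2 and (2.6). Since $\mathbf Ee^L=1$,

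$$\mathbf E(1\wedge e^L)\le2e^{-t}+\mathbf P\{|L|\le t\}.$$

Letting $n\to\infty$ and then $t\to\infty$ proves the claim, by (2.4).

### 5.2. Expansion of the log-density

From now on $s<\infty$, and $d\to\infty$ by (2.1). We expand $\psi$ in (2.3), using (2.2) and $N_i=\varepsilon_i^{-2}+z_i/\varepsilon_i$. The terms of order $\varepsilon_i^2$ sum to a constant plus $o_P(1)$, by Lemma 4.3(3). The remainder is $O_P(\sum_i\varepsilon_i^3)=o_P(1)$. Hence, under $\mathbf P$ and for any prior,

$$L=\log w(\theta)+\sum_i\varepsilon_i\big(\tfrac13v_i^3-\tfrac12z_iv_i^2\big)+h(N)+o_P(1). \tag{5.1}$$

Define the pure cubics

$$q_0(x,y)=\tfrac13\mathrm{He}_3(y)+\tfrac12x\,\mathrm{He}_2(y),\qquad q(x,y)=\tfrac1{14}\big(3\,\mathrm{He}_3(y)+2x\,\mathrm{He}_2(y)-5\,\mathrm{He}_2(x)\,y\big).$$

They satisfy $Eq_0(Z,Z')^2=7/6$ and $Eq(Z,Z')^2=4/7$. For real numbers $v=z+u$, direct expansion gives

$$\tfrac13v^3-\tfrac12zv^2=q_0(z,u)+u+\tfrac12z-\tfrac16z^3, \tag{5.2}$$

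$$\tfrac13v^3-\tfrac12zv^2=q(z,u)+\tfrac5{42}v^3+\tfrac27v-\tfrac27z^3-\tfrac17z. \tag{5.3}$$

The cubic $q$ is chosen so that

$$E[q(Z,Z')\mid Z]=0,\qquad E[q(Z,Z')\mid Z+Z']=0. \tag{5.4}$$

The first identity is clear. The second holds because $3+2-5=0$ and

$$E[\mathrm{He}_a(Z)\mathrm{He}_b(Z')\mid Z+Z']=2^{-3/2}\,\mathrm{He}_3\big((Z+Z')/\sqrt2\big)\qquad(a+b=3).$$

### 5.3. The part that no prior can cancel

Put $\sigma^2=4s/7$. The next lemma says that $R_q$ is asymptotically independent of any function of $v$ and any function of $z$, taken jointly.

**Lemma 5.1.** *For every real $t$, uniformly over complex functions $F,G$ bounded by $1$,*

$$\mathbf E\big[e^{\mathrm itR_q(z,u)}F(v)G(z)\big]=e^{-t^2\sigma^2/2}\,\mathbf E[F(v)G(z)]+o(1).$$

*Proof.* By (4.4), it suffices to prove this for the variables $\tilde z,\tilde u,\tilde v$. All estimates below are uniform in $i$.

*Step 1: conditional means.* Let $q_i=q(\tilde z_i,\tilde u_i)$. Then $E[q_i\mid\tilde z_i]=0$. With $\phi$ the standard normal density,

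$$E\big|E[q_i\mid\tilde v_i]\big|=\int\big|E[q(\tilde z_i,x-\tilde z_i)\,\phi(x-\tilde z_i)]\big|\,dx .$$

The integrand is bounded on compact sets. It tends to $0$ pointwise by (5.4), since $\tilde z_i$ converges in law to $Z$. The range $|x|>K$ contributes at most $E|q_i|\mathbf 1_{|\tilde v_i|>K}$, which is small for large $K$. As the fourth moments of $q_i$ are bounded, it follows that $\|E[q_i\mid\tilde v_i]\|_2\to0$.

Let $\bar q_i$ be the centered version of $q_i\mathbf 1\{|q_i|\le\varepsilon_*^{-1/2}\}$. Then $\|\bar q_i-q_i\|_2\to0$. By independence, we may replace $R_q(\tilde z,\tilde u)$ with $\sum_i\varepsilon_i\bar q_i$. Put $a_i=Ee^{\mathrm it\varepsilon_i\bar q_i}$ and $\xi_i=e^{\mathrm it\varepsilon_i\bar q_i}-a_i$. Taylor's formula gives $\prod_ia_i\to e^{-t^2\sigma^2/2}$ and

$$\|\xi_i\|_\infty=o(1),\qquad\|E[\xi_i\mid\tilde z_i]\|_2+\|E[\xi_i\mid\tilde v_i]\|_2=o(\varepsilon_i). \tag{5.5}$$

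*Step 2: telescoping.* Let $K_if=E[e^{\mathrm it\varepsilon_i\bar q_i}f(\tilde v_i)\mid\tilde z_i]$. This is a contraction from $L^2(\tilde v_i)$ to $L^2(\tilde z_i)$. It is enough to show that the operator

$$\bigotimes_iK_i-\bigotimes_ia_iT_i=\sum_i\Big(\bigotimes_{j<i}K_j\Big)\otimes\Delta_i\otimes\Big(\bigotimes_{j>i}a_jT_j\Big),\qquad\Delta_i=K_i-a_iT_i, \tag{5.6}$$

tends to $0$ in norm.

On both $L^2$ spaces, let $E_i$ be expectation over coordinate $i$, and let $E_i^\perp=1-E_i$. By (5.5),

$$E_i\Delta_iE_i=0,\qquad\|E_i^\perp\Delta_iE_i\|+\|E_i\Delta_iE_i^\perp\|=o(\varepsilon_i),\qquad\|E_i^\perp\Delta_iE_i^\perp\|=o(1). \tag{5.7}$$

Let $P_j=E_j+\sqrt{3/4}\,E_j^\perp$. By Lemma 4.4, $T_j=P_jA_jP_j$, where $A_j=E_j+\frac43T_jE_j^\perp$ is a contraction. For $F(\tilde v)$ and $G(\tilde z)$ with $L^2$ norms at most $1$, put

$$f_i=\Big\|\prod_{j>i}P_j\,E_i^\perp F\Big\|_2,\qquad g_i=\Big\|\prod_{j>i}P_j\,E_i^\perp G\Big\|_2 .$$

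In the Hoeffding decomposition $F=\sum_IF_I$, indexed by sets $I$ of symbols,

$$\sum_if_i^2=\sum_I\|F_I\|_2^2\sum_{i\in I}(3/4)^{\#\{j\in I:\,j>i\}}\le4 .$$

Likewise $\sum_ig_i^2\le4$. By (5.7), the $i$-th term of (5.6), applied to $F$ and paired with $G$, has modulus at most $o(1)f_ig_i+o(\varepsilon_i)(f_i+g_i)$. By Cauchy-Schwarz, the sum over $i$ is $o(1)(1+\sqrt{S_n})$, which tends to $0$. □

We can now prove the lower bound in Theorem 3.7(1). Take any sequence of priors. By (5.1) and (5.3),

$$L=V+R_q(z,u)+o_P(1),\qquad V=f(v)+h(N),$$

where $f$ takes values in $[-\infty,\infty)$. Apply Lemma 5.1 with $F=e^{\mathrm itf}\mathbf 1_{f>-\infty}$ and $G=e^{\mathrm ith}$. With $Z$ independent of $V$, Fourier inversion gives

$$\mathbf E\chi(L)-E\chi(V+\sigma Z)\to0$$

for smooth compactly supported $\chi$. By density, this holds for all continuous $\chi$ vanishing at infinity.

Pass to a subsequence along which the law of $V$ converges vaguely on $\mathbb R$ to a sub-probability measure $\nu$. The law of $L$ then converges vaguely to $\nu*\mathcal N(0,\sigma^2)$. Since $\mathbf Ee^L=1$, Fatou's lemma gives $\int e^{x+\sigma^2/2}d\nu(x)\le1$. Since $\mathbf P\{L>t\}\le e^{-t}$, we also have

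$$\mathbf E(1\wedge e^L)\to\int\varphi\big(e^{x+\sigma^2/2}\big)\,d\nu(x),\qquad\varphi(a)=E\big(1\wedge ae^{\sigma Z-\sigma^2/2}\big).$$

The function $\varphi$ is concave and non-decreasing, with $\varphi(0)=0$. By Jensen's inequality, the limit is at most $\varphi(1)=2\Phi(-\sigma/2)$. In view of (2.4), this proves

$$\liminf_n\ \inf_W\mathbb E_0\mathrm{TV}_n(W)\ge2\Phi(\sigma/2)-1=2\Phi\big(\sqrt{s/7}\big)-1 .$$

### 5.4. The optimal prior and Dirichlet priors

The set $\mathcal C_n$ in (3.1) is convex. On it, $\max_i\varepsilon_i|v_i|\le(13s\varepsilon_*^2)^{1/4}\to0$, so $w_n^*$ is well defined for large $n$. Since $E(Z+Z')^4=12$, Lemma 4.3(3) gives $\mathbf P\{v\in\mathcal C_n\}\to1$.

For the Dirichlet prior, the same lemma gives $\log w=(\beta-1)\sum_i\varepsilon_iv_i+\text{const}+o_P(1)$. By (5.1)–(5.3) and Lemma 4.3(2), both priors satisfy

$$L=\Xi+h(N)+o_P(1),\qquad\Xi=R_Q(\tilde z,\tilde u)+b\,\langle J\varepsilon,\tilde u\rangle .$$

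Here $(Q,b)=(q,0)$ for $w_n^*$, and $(Q,b)=(q_0,\beta)$ for the Dirichlet prior.

*Asymptotic normality.* Given $(N,\tilde N)$, the variable $\Xi$ is a sum of independent centered terms. We have $(J\varepsilon)_i=\varepsilon_i-d\sqrt{p_i/n}$ and $|J\varepsilon|^2=S_n-d^2/n$. Moreover, $q_0(x,Z)$ is orthogonal to $Z$ for each $x$. By Chebyshev's inequality, the conditional variance of $\Xi$ tends in probability to

$$\bar\sigma^2=\tfrac47s\qquad\text{or}\qquad\bar\sigma^2=\tfrac76s+\beta^2(s-\kappa),$$

respectively.

The symbols with $p_i>d^{-1/2}$ contribute at most $d/n\to0$ to $S_n$. Their cubic terms can therefore be dropped, and their linear terms are exactly Gaussian. For the other symbols, $|(J\varepsilon)_i|\le\varepsilon_*+\sqrt{S_n}\,d^{-1/4}\to0$, and Lyapunov's condition holds in probability. Thus the conditional law of $L-h(N)$ given $N$ converges weakly, in probability, to $\mathcal N(0,\bar\sigma^2)$.

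*Uniform integrability.* By (2.2) and Lemma 4.3(3), we may restrict attention to samples in $\Omega_n$ for which $\sum_i\varepsilon_i^2(1+z_i^4)$ is bounded by a constant and $\mathcal N_n(\mathcal C_n)\ge1/2$. For the Dirichlet prior, Lemma 4.1 then bounds $\mathbf E[Le^L\mid N]$.

For $w_n^*$, formula (2.5) gives, on $\mathcal C_n$,

$$|\nabla L|^2\le C\sum_i\varepsilon_i^2(1+z_i^4+v_i^4)\le C'.$$

Extend $L$ from $\mathcal C_n$ to a function $\bar L$ on $\mathcal H$ with the same Lipschitz constant. Under $\mathcal N_n$, the function $\bar L$ is sub-Gaussian around its mean. This mean is bounded above, because $\int_{\mathcal C_n}e^{\bar L}d\mathcal N_n=1$ and $\mathcal N_n(\mathcal C_n)\ge1/2$. Hence $\mathbf E[e^{2L}\mid N]$ is bounded.

In both cases, $e^L$ is conditionally uniformly integrable with mean $1$. Together with the Gaussian limit of $L-h(N)$, this forces $h(N)\to-\bar\sigma^2/2$ in probability. Consequently

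$$\mathrm{TV}_n(W_n)=\mathbf E[(1-e^L)_+\mid N]\longrightarrow E\big(1-e^{\bar\sigma Z-\bar\sigma^2/2}\big)_+=2\Phi(\bar\sigma/2)-1$$

in probability. This proves the upper bound in the first statement, and the second statement. □

## 6. Proof of Corollary 3.8

By Theorem 3.2, we may replace the posterior with $\mathcal N_n$. Outside the event in (2.2), Taylor's formula gives

$$\sqrt n\big(G_{n,\alpha}(\theta)-G_{n,\alpha}(\hat\theta)\big)=\sum_{i=1}^{k_n}\sqrt{p_i}\,g_\alpha'(p_i)\,u_i+r_n,\qquad|r_n|\le C_\alpha\sum_{i=1}^{k_n}\varepsilon_i\,p_i^{\alpha-1/2}(v_i^2+z_i^2).$$

The linear term is centered Gaussian and independent of the sample, and its variance tends to $\varsigma^2$. By Cauchy-Schwarz, the bound on $|r_n|$ has expectation at most

$$3C_\alpha\sqrt{S_n}\,\Big(\sum_{i\ge1}\theta_0(i)^{2\alpha-1}\Big)^{1/2}.$$

The series equals $1$ if $\alpha=1$, and otherwise it converges because $\varsigma<\infty$. Hence $r_n\to0$ in $\mathbf P$-probability. □

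## Appendix A: Proof of Lemma 4.3

Fix $\omega\ge1$ and let $\tau=\omega/\sqrt n$. Extend the sample to an infinite i.i.d. sequence, and let $\tilde n$ be an independent Poisson variable with mean $(1+\tau)n$. Let $\tilde N$ be the counts of the first $\tilde n$ observations. The event $\{\tilde n<n\}$ has limiting probability $\Phi(-\omega)$. We show that all errors vanish outside this event. The lemma then follows by letting $\omega\to\infty$ slowly enough.

Let $m=(\tilde n-n)_+$, let $B$ be the counts of observations $n+1,\dots,n+m$, and put $b_i=\varepsilon_i(B_i-mp_i)$. The vector $b\in\mathcal H$ is centered and independent of $(N,\tilde u)$. Its covariance is $\bar\tau J$, where $\bar\tau=Em/n=O(n^{-1/2})$. On $\{\tilde n\ge n\}$,

$$J\tilde z=z+b,\qquad u^*=u+b .$$

If $b'$ is an independent copy of $b$, then (2.1) gives

$$E|b|^2=\bar\tau k_n=O(1),\qquad E\langle b,b'\rangle^2=\bar\tau^2k_n\to0 .$$

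*First statement.* Condition $b$ and $b'$ on having norm at most $K$, which changes their laws by $O(K^{-2})$ in total variation. By the usual computation for Gaussian mixtures (Ingster and Suslina, 2003), the $\chi^2$ divergence of the law of $u+b$ from that of $u$ is $Ee^{\langle b,b'\rangle}-1$. This tends to $0$ by bounded convergence. Now let $K\to\infty$, and use the independence of $N$ and $(u,b)$.

*Second statement.* Expand $R_Q(z,u+b)$ and $R_Q(z+b,u)$ around $(z,u)$. Each first-order term has the form $\sum_i\varepsilon_ib_i\,\partial Q(z_i,u_i)$, whose second moment is at most $C\bar\tau S_n\to0$. The higher-order terms are bounded by

$$C\varepsilon_*\Big(\sum_ib_i^2(1+|z_i|+|u_i|)+|b|^3\Big)=O_P(\varepsilon_*).$$

It remains to compare $R_Q(J\tilde z,J\tilde u)$ with $R_Q(\tilde z,\tilde u)$. Write $J\tilde z=\tilde z-\zeta_1\sqrt p$ and $J\tilde u=\tilde u-\zeta_2\sqrt p$, where $\zeta_1,\zeta_2=O_P(1)$. Since $\varepsilon_i\sqrt{p_i}=n^{-1/2}$, the first-order terms are $-n^{-1/2}\zeta_l\sum_i\partial_lQ(\tilde z_i,\tilde u_i)$ for $l=1,2$.

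Each $\partial_lQ$ is a linear combination of $\mathrm{He}_2(x)$, $xy$ and $\mathrm{He}_2(y)$. The summands are therefore independent, with mean $O(\tau)$ and bounded variance. The first-order terms are thus $O_P((\sqrt d+d\tau)/\sqrt n)=o_P(1)$. The higher-order terms are $O_P(\sum_i\varepsilon_ip_i)=O_P(\varepsilon_*)$.

*Third statement.* For $(\tilde z,\tilde u)$, it follows from Chebyshev's inequality and the convergence of Poisson moments. On $\{\tilde n\ge n\}$, we have $|z-\tilde z|+|u-\tilde u|=O_P(1)$. If $F$ has degree $r$, Cauchy-Schwarz bounds the difference between the two sums by

$$O_P(1)\Big(\sum_i\varepsilon_i^4(1+|\tilde z_i|+|\tilde u_i|)^{2r}\Big)^{1/2}=o_P(1).$$

□

## Appendix B: Proof of Lemma 4.5

Let $\Gamma_i$ be independent Gamma variables with shapes $N_i+1$, and let $Y_i=\sqrt{\Gamma_i}$. The density of $Y$ is proportional to $\prod_iy_i^{2N_i+1}e^{-y_i^2}$, so the concentration inequality of Section 2 holds with $r=2$.

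The vector $\theta=(\Gamma_i/|Y|^2)_i$ has law $\Pi_{\rm u}$ and is independent of $|Y|^2$. The latter is a Gamma variable with shape $n+d$, so $P\{|Y|^2\ge n\}\ge1/2$.

View $f$ as a function of $\sqrt{n\theta}$ and extend it to a 1-Lipschitz function on $\mathbb R^d$. Compose this extension with the projection onto the centered ball of radius $\sqrt n$. The result $\bar f$ is 1-Lipschitz, and $\bar f(Y)=f(\theta)$ when $|Y|^2\ge n$. With $m=E\bar f(Y)$, independence gives

$$\tfrac12\,\Pi_{\rm u}\{|f-m|>t\}\le P\{|\bar f(Y)-m|>t\}\le2e^{-t^2}.$$

For $f=\varrho(\cdot,\hat\theta)$, use the extension $y\mapsto|y-\sqrt N|$, so that $\bar f(Y)\le|Y-\sqrt N|$. If $N_i\ge1$, Jensen's inequality gives $EY_i\ge(E\Gamma_i^{-1})^{-1/2}=\sqrt{N_i}$. Hence $E(Y_i-\sqrt{N_i})^2\le1$, which also holds when $N_i=0$. Therefore $m\le\sqrt d$. □
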